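\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cov}[1]{\textup{$#1$-\textsc{Cover}}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\F}{\mathbb{F}}

\title{Computational Complexity of Covering Colored Mixed Multigraphs:\\
Inputs of Large Girth and the Exact Range of the Strong Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the \Cov{H} problem asks whether an input graph has a locally bijective homomorphism onto $H$. Graphs may be coloured and mixed, and may have multiple edges, loops and semi-edges. Bok, Fiala, Jedličková, Kratochvíl and Seifrtová proved a strong dichotomy for targets whose degree partition has classes of size at most two: the problem is polynomial for all inputs or NP-complete for simple ones.

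We determine exactly to which class sizes this theorem extends. It holds for every connected target with no class of size divisible by four and, unless $\mathrm{P}=\mathrm{NP}$, it fails for every multiple of four. We list the polynomial cases explicitly when no class size is divisible by eight, and for an arbitrary target we decide in polynomial time whether the strong dichotomy holds. We also strengthen the hard side for all connected targets. If $H$ has maximum degree $\Delta$, then \Cov{H} is either polynomial for all inputs without semi-edges, or NP-complete for $n$-vertex inputs of girth at least $(1-\varepsilon)\log_{\Delta-1}n$. Finally, we prove the conjecture of the same authors that, for simple inputs, covering a block graph of $H$ reduces to covering $H$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A covering projection maps one graph onto another so that the edges at each vertex correspond bijectively to the edges at its image. The complexity of finding such a map was first studied by Bodlaender~\cite{Bod89}. Abello, Fellows and Stillwell~\cite{AFS91} fixed the target graph and asked for a classification of the resulting problems.

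\begin{center}
\begin{tabular}{rl}
\textsc{Problem:} & \Cov{H}\\
\textsc{Input:} & A graph $G$.\\
\textsc{Question:} & Is there a covering projection from $G$ to $H$?
\end{tabular}
\end{center}

Every covering projection respects the degree partition, whose classes are called \emph{blocks}. The sizes of the blocks of $H$ therefore measure how much choice there is for the image of a vertex. Formal definitions are given in Section~\ref{sec:prelim}. The following results are the closest to ours.

\begin{enumerate}
\item \Cov{H} is polynomial for connected simple undirected graphs $H$ with blocks of size at most two~\cite{KPT94}.
\item It is NP-complete for simple regular graphs of degree at least three~\cite{KPT97,FK08}, and for trees made regular of degree at least three by adding semi-edges~\cite{BFJK25}.
\item Its complexity is known for coloured mixed multigraphs on at most two vertices~\cite{KPT97a,BFHJK21}. Bok, Fiala, Jedličková, Kratochvíl and Seifrtová~\cite{BFJKS25} extended this to all graphs with blocks of size at most two, semi-edges included.
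\item Klavík, Klavíková and Kratochvíl~\cite{KKK} recently proved a P/NP-complete dichotomy for all connected targets without semi-edges. They show that \Cov{H} is equivalent to a constraint satisfaction problem and apply the theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}.
\end{enumerate}

The theorems of~\cite{BFJKS25} and~\cite{KKK} confirm two cases of the following conjecture.

\begin{conjecture}[Strong Dichotomy~\cite{BFJKR24}]
Each problem \Cov{H} is polynomial-time solvable on all inputs, or else it is NP-complete already on simple inputs.
\end{conjecture}

Our first result finds all block sizes to which the main theorem of~\cite{BFJKS25} extends.

\begin{theorem}\label{thm:sizes}
Strong Dichotomy holds for every connected graph with no block of size divisible by $4$, and for every graph, connected or not, with blocks of size at most $3$. For every $k\ge1$ there is a connected graph $H$ with a single block, of size $4k$, such that \Cov{H} is polynomial-time solvable for simple inputs and NP-complete for general inputs.
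\end{theorem}

Simple graphs are the graphs of girth at least three. Our second result replaces three by a logarithmic bound and makes no assumption on the blocks.

\begin{theorem}\label{thm:girth}
Let $H$ be a connected graph of maximum degree $\Delta$ and let $0<\varepsilon<1$. Then \Cov{H} is either polynomial-time solvable for all inputs without semi-edges, or NP-complete for simple $n$-vertex inputs of girth at least $(1-\varepsilon)\log_{\Delta-1}n$.
\end{theorem}

The order of magnitude is optimal. By the Moore bound, a $\Delta$-regular graph has girth at most $2\log_{\Delta-1}n+O(1)$.

The third result is the conjecture that closes~\cite{BFJKS25}. A \emph{block graph} of $H$ consists of some of its blocks and some of its edge colour classes.

\begin{theorem}\label{thm:block}
If $H'$ is a block graph of $H$, then \Cov{H'} for simple inputs reduces in polynomial time to \Cov{H} for simple inputs.
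\end{theorem}

All three results rest on a classification of all targets, Theorem~\ref{thm:main}. Its main features are the following.

\begin{itemize}
\item It identifies the graphs that violate Strong Dichotomy and recognizes them in polynomial time. When no block size is divisible by $8$, and so for blocks of size at most $7$, it becomes an explicit combinatorial catalogue (Theorem~\ref{thm:catalogue}).
\item The reductions use a single gadget whose behaviour is certified by parity checks. Parity checks lift to covers of the gadget, which is why the girth can be made large.
\item For connected targets the algorithm is polynomial in the sizes of $G$ and $H$ together. This was observed for blocks of size two in~\cite{BFJKS25}.
\end{itemize}

Our proofs use neither~\cite{KKK} nor the Bulatov--Zhuk theorem, but they overlap with~\cite{KKK} as follows. For targets without semi-edges, the passage to constraint satisfaction and the reduction to simple inputs are proved there, and the conditions (U) and (B) of that paper amount to our wide forks. For the same targets its authors announce a companion paper with a tractability criterion by 3-edge polymorphisms and a polynomial-time test of it. We claim no novelty for these statements when $H$ has no semi-edges. To our knowledge, Theorems~\ref{thm:girth} and~\ref{thm:block} are new in that case too.

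\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

We describe graphs by darts. This is equivalent to the model of~\cite{BFJKS25}.

\begin{definition}
A \emph{graph} $G$ consists of a finite non-empty set $V(G)$ of vertices, a finite set of \emph{darts}, a map $t$ assigning to each dart a vertex called its \emph{tail}, an involution $a\mapsto\bar a$ on darts called \emph{reversal}, and a colouring of vertices and darts in which the colour of $a$ determines the colour of $\bar a$. The \emph{head} of $a$ is $t(\bar a)$, and the sets $\{a,\bar a\}$ are the \emph{edges}. An edge is a \emph{semi-edge} if $a=\bar a$, a \emph{loop} if $a\ne\bar a$ and $t(a)=t(\bar a)$, and \emph{directed} if its darts have different colours.
\end{definition}

The darts \emph{at} a vertex are those with that tail, and their number is its degree. When measuring the \emph{girth} we ignore colours and directions. Loops and semi-edges count as cycles of length one, and two edges with the same ends form a cycle of length two. A graph is \emph{simple} if its girth is at least three. Bipartite graphs have no loops or semi-edges. The uncoloured one-vertex graph with $b$ semi-edges and $c$ loops is denoted by $F(b,c)$.

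\begin{definition}
A \emph{covering projection} $G\to H$ maps vertices to vertices and darts to darts, preserves colours, tails and reversal, and maps the darts at each vertex bijectively onto the darts at its image. All vertices of $H$ must have equally many preimages, which is automatic if $H$ is connected.
\end{definition}

The \emph{degree partition} is the coarsest partition of the vertices into \emph{blocks} such that two vertices of one block have the same colour and send equally many darts of each colour to each block. The \emph{type} of a dart records its colour and the blocks of its tail and head. For a type $\tau$ of $H$, let $\bar\tau$ be the reverse type, $D_\tau$ the set of darts of type $\tau$, and $d_\tau$ the number of these darts at one vertex. If $\tau$ leads from $B$ to $B'$, then
\begin{equation}\label{eq:balance}
|B|\,d_\tau=|D_\tau|=|D_{\bar\tau}|=|B'|\,d_{\bar\tau}.
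\end{equation}

A graph $G$ is \emph{typed} over $H$ if its vertices are assigned blocks of $H$ and its darts are assigned types of $H$, compatibly with colours, tails and reversal, so that a vertex assigned $B$ has exactly $d_\tau$ darts of each type $\tau$ leaving $B$. Every cover of $H$ is typed. The assignment is unique, is preserved by covering projections, and is found in polynomial time from the degree partition of the disjoint union of $G$ and $H$; see~\cite{KPT97a,BFJKS25}. As in~\cite{BFJKS25}, we may therefore use the blocks and types as the colours. With this colouring, a \emph{block graph} of $H$ is a subgraph formed by a union of blocks and all darts of some set of types closed under reversal.

We next recall the degree adjusting reduction. A walk is \emph{non-backtracking} if no dart in it is followed by its reverse. A dart is \emph{essential} if it lies on a two-way infinite non-backtracking walk, and a \emph{branch vertex} is a vertex with at least three essential darts. A connected graph without branch vertices is \emph{elementary}. It is either a tree with at most one semi-edge, or it arises by attaching trees to a cycle or to a path with a semi-edge at each end. In the first case its only connected covers are itself and its finite universal cover. In the second case a covering projection from a connected graph is determined on the essential darts by the image of one of them, and the rest is isomorphism of rooted trees. So for elementary $H$ the covering problem is solvable in time polynomial in the sizes of $G$ and $H$.

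For a connected graph $H$ that is not elementary, the graph $H^r$ has the branch vertices as its vertices. Its darts are the non-backtracking walks along essential darts from one branch vertex to the next. The new colours record all old colours and the isomorphism types of the attached trees. We use the following standard properties; see~\cite{KPT97a,BFJKS24} and~\cite[Section~2]{BFJKS25}.

\begin{itemize}
\item[(R1)] A connected cover $G$ of $H$ is not elementary. For connected non-elementary $G$, the covering projections $G^r\to H^r$ are exactly those induced by covering projections $G\to H$. The graph $G^r$ is computable in polynomial time, and it has no semi-edges if $G$ has none.
\item[(R2)] Let $G'$ be typed over $H^r$, with semi-edges only of those types in which $H^r$ has semi-edges. Restoring the paths and trees recorded in its colours gives a graph that covers $H$ if and only if $G'$ covers $H^r$. This does not decrease the girth, and it multiplies the size by at most a constant depending on $H$.
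\item[(R3)] Every block of $H^r$ is a block of $H$. Indeed, two vertices share a block exactly when the universal covering trees rooted at them are isomorphic, and the reduction loses no information about these trees.
\end{itemize}

We call a graph \emph{reduced} if it is connected and has minimum degree at least three. The graph $H^r$ is reduced.

\begin{definition}
A \emph{word} is a possibly empty sequence $w$ of types, each starting in the block where the previous one ends. Its reverse is $\bar w$. For a subset $X$ of the initial block, $N_w(X)$ is the set of ends of the walks that start in $X$ and whose darts have the types listed in $w$. The sets $N_w(x)=N_w(\{x\})$ are the \emph{cells}, and the inclusion-maximal cells are the \emph{clusters}.

A cell $N_\tau(x)$ with at least two vertices is a \emph{fork}. It is \emph{wide} if $d_\tau\ge3$. A vertex is \emph{overloaded} if it has at least two semi-edges of a type $\tau$ with $d_\tau\ge 3$.
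\end{definition}

\begin{lemma}\label{lem:clusters}
In a connected graph, the clusters partition each block into parts of equal size. For every type $\tau$, the map $N_\tau$ is a bijection between the clusters of its initial block and those of its final block.
\end{lemma}

\begin{proof}
Call $|X|/|B|$ the \emph{density} of a subset $X$ of a block $B$. Counting darts gives $|X|d_\tau\le|N_\tau(X)|d_{\bar\tau}$, so by~\eqref{eq:balance} the map $N_\tau$ does not decrease density. Hence it maps cells of maximum density to cells of maximum density, and by connectivity these cells cover all vertices. Suppose such a cell $C$ meets a cell $N_w(x)$. The cell $N_{\bar ww}(C)$ contains both of them, so it equals $C$. Thus the cells of maximum density are pairwise disjoint and are exactly the clusters. For the same reason $N_{\tau\bar\tau}(C)=C$.
\end{proof}

We associate two constraint languages with a reduced graph $H$. For a type $\tau$ with $d=d_\tau$, put
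\[
R_\tau=\{(x,y_1,\dots,y_d): y_1,\dots,y_d\text{ are the heads of the $\tau$-darts at $x$, in some order}\}.
\]
If $\tau=\bar\tau$ and $d_\tau=2$, let $L_\tau$ be the set of vertices with a loop of type $\tau$, and let $S_\tau$ be the set of vertices with a semi-edge of type $\tau$. The language $\Gamma$ consists of all $R_\tau$, all $L_\tau$ and all singletons. The language $\Gamma^+$ also contains all $S_\tau$. For $\Lambda\in\{\Gamma,\Gamma^+\}$, an instance of $\CSP(\Lambda)$ has variables ranging over blocks, and constraints requiring tuples of variables to lie in relations of $\Lambda$.

A $k$-ary \emph{polymorphism} of $\Lambda$ is a family of operations $B^k\to B$, one for each block, whose coordinatewise application preserves every relation of $\Lambda$. Polymorphisms are closed under composition. They are idempotent because $\Lambda$ contains the singletons. A relation is \emph{invariant} if all polymorphisms preserve it. Conjunction and existential quantification preserve invariance. In particular, the relation $y\in N_w(x)$ is invariant, and so is every cell. If $H$ has no wide fork, then fixing $x$ in $R_\tau$ shows that the relation $\ne$ on every fork is invariant. We then call a fork \emph{projective} for $\Lambda$ if every ternary polymorphism restricts to a projection on it.

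\subsection{Our results}

\begin{definition}
A reduced graph is
\begin{itemize}
\item \emph{harmful} if it has a wide fork, an overloaded vertex, or a fork projective for $\Gamma$;
\item \emph{exceptional} if it is not harmful but has a fork projective for $\Gamma^+$;
\item \emph{harmless} otherwise.
\end{itemize}
Elementary graphs are harmless, and any other connected graph $H$ belongs to the class of $H^r$. A disconnected graph is harmful if some component is harmful, harmless if all components are harmless, and exceptional otherwise.
\end{definition}

The condition on forks has the same form as Bulatov's criterion for conservative constraint languages~\cite{Bul11}.

\begin{theorem}\label{thm:main}
Let $H$ be a graph of maximum degree $\Delta$.
\begin{enumerate}
\item If $H$ is harmless, then \Cov{H} is polynomial-time solvable for all inputs.
\item If $H$ is exceptional, then \Cov{H} is polynomial-time solvable for inputs without semi-edges, and NP-complete for general inputs.
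\item If $H$ is harmful, then \Cov{H} is NP-complete for simple inputs. If $H$ is also connected, then for every $0<\varepsilon<1$ it is NP-complete for simple $n$-vertex inputs of girth at least $(1-\varepsilon)\log_{\Delta-1}n$.
\end{enumerate}
The class of $H$ can be determined in time polynomial in the size of $H$. For connected $H$, the algorithms in Parts 1 and 2 run in time polynomial in the sizes of $G$ and $H$ together.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, the graphs violating Strong Dichotomy are thus exactly the exceptional ones. For small clusters we can describe the three classes without polymorphisms.

\begin{definition}
Suppose that all cells have size $1$, $2$ or $4$, and let $\mathcal U$ be a family of vertex sets. A \emph{bisection} of a cluster is a partition of it into two equal halves, at least one of which is a cell. Two bisections are \emph{linked} if
\begin{itemize}
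\item some $N_\tau$ maps the halves of one onto the halves of the other, or
\item they belong to the same cluster, and some $U\in\mathcal U$ meets this cluster in exactly two vertices, which both bisections separate.
\end{itemize}
A bisection is \emph{linear} if its cluster has three bisections. It is \emph{monotone} if its cluster has at least two bisections and meets some $U\in\mathcal U$ in exactly three vertices. A \emph{conflict} for $\mathcal U$ is a chain of links, possibly of length zero, from a linear bisection to a monotone one.
\end{definition}

\begin{theorem}\label{thm:catalogue}
Let $H$ be a reduced graph with no cluster of size divisible by $8$. This holds in particular if no block has size divisible by $8$. Then $H$ is harmful if and only if it has a wide fork, an overloaded vertex, a cell of size other than $1,2,4$, or a conflict for the family of all $L_\tau$. If $H$ is not harmful, then it is exceptional if and only if it has a conflict for the family of all $L_\tau$ and $S_\tau$.
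\end{theorem}

For blocks of size at most two, only wide forks and overloaded vertices can occur. They correspond to the harmful and dangerous monochromatic graphs of~\cite{BFJKS25}.

\section{Proof of Theorem~\ref{thm:main} --- polynomial cases}\label{sec:poly}

This section treats connected targets. We begin with an outline.

\medskip\noindent\textbf{Algorithm}
\begin{enumerate}
\item Reduce $G$ and $H$, and check that $G$ is typed.
\item After some perfect matching tests, translate $G$ into an instance of $\CSP(\Gamma)$ or $\CSP(\Gamma^+)$.
\item Guess the value of one variable. This confines every variable of its component to a cell. Halve these cells repeatedly, down to singletons.
\item Compute an edge operation on each of the resulting cells, from the smallest to the largest.
\item Use these operations to solve the instance.
\end{enumerate}

In Sections~\ref{sec:cells}--\ref{sec:solve}, the graph $H$ is reduced and has no wide fork, and $\Lambda\in\{\Gamma,\Gamma^+\}$ is a language for which no fork is projective.

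\subsection{Halving the cells}\label{sec:cells}

The next proof is an eigenvalue argument of the kind used for graph powers in~\cite{ADFS04}.

\begin{lemma}\label{lem:halving}
\begin{enumerate}
\item For every word $w$, any two cells $N_w(x)$ and $N_w(x')$ are equal or disjoint.
\item Every cell $C$ with $|C|\ge2$ has a map onto a fork that commutes with all polymorphisms and whose two fibres are cells of equal size. These \emph{halves} can be computed in polynomial time from a description $C=N_w(x)$. In particular, the size of every cell is a power of two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\tau(x,y)$ be the probability that a uniformly random $\tau$-dart at $x$ has head $y$, and let $P_w$ be the product of these matrices along $w$. Row $x$ of $P_w$ has support $N_w(x)$. All column sums of $P_w$ are equal, and $P_{\bar w}$ is a positive multiple of $P_w^{\mathsf T}$.

Let $\varphi$ be a ternary polymorphism. Choose random $\tau$-darts at $x_1,x_2,x_3$ independently, with heads $y_1,y_2,y_3$. Then $\varphi(y_1,y_2,y_3)\in N_\tau(\varphi(x_1,x_2,x_3))$. If this set is a fork, then $d_\tau=2$, and changing all three choices changes the value, since $\varphi$ preserves $R_\tau$. Both values are then equally likely. Hence every real function $h$ satisfies
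\begin{equation}\label{eq:lump}
(P_\tau h)\circ\varphi=P_\tau^{\otimes3}(h\circ\varphi).
\end{equation}

The matrix $Q=P_{w\bar w}$ is symmetric, stochastic and positive semidefinite, and its diagonal is positive. Let $Z$ be a connected component of its support. It is a cell, and hence invariant. We claim that the restriction $Q_Z$ has rank one. Suppose not. The eigenvalue $1$ is simple, so the second largest eigenvalue $\lambda$ lies in $(0,1)$. Let $h$ be an eigenvector for $\lambda$.

Write $w\bar w=\sigma_1\cdots\sigma_m$. Put $Z_0=Z$ and $Z_i=N_{\sigma_i}(Z_{i-1})$, so that $Z_m=Z$. Define $h_i$ on $Z_i$ by $h_m=h$ and $h_{i-1}=P_{\sigma_i}h_i$. If each $h_i$ were constant on every fork contained in $Z_i$, all $h_i$ would have the same set of values. This is impossible, as $h_0=\lambda h$. So some $h_i$ is non-constant on a fork $Y\subseteq Z_i$.

For any ternary polymorphism $\varphi$, equation~\eqref{eq:lump} puts $h\circ\varphi$ in the $\lambda$-eigenspace of $Q_Z^{\otimes3}$. A product of three eigenvalues of $Q_Z$ equals $\lambda$ only if two of them equal $1$. Thus $h\circ\varphi$ is a sum of three functions of one variable each. By~\eqref{eq:lump}, so is $h_i\circ\varphi$. On $Y^3$ this sum takes only two values, so it depends on only one variable. By idempotence $\varphi$ is a projection on $Y$. Hence $Y$ is projective, a contradiction.

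The rows of $P_w$ indexed by $Z$ therefore have a Gram matrix of rank one. Being stochastic, they are equal. Rows indexed by different components are orthogonal and so have disjoint supports. This proves Part~1. Since the column sums are equal, every row is also uniform on its support.

For Part~2, write $C=N_{\tau w'}(x)$. If $C=N_{w'}(y)$ for some $y\in N_\tau(x)$, continue with this shorter description. Otherwise $N_\tau(x)$ is a fork $\{y,y'\}$, and by Part~1 the cell $C$ is the disjoint union of $N_{w'}(y)$ and $N_{w'}(y')$. Each part has probability $1/2$ in a uniform distribution, so their sizes are equal. The map sending them to $y$ and $y'$ has an invariant graph, and hence commutes with all polymorphisms.
\end{proof}

\subsection{An edge polymorphism}

We regard invariant relations and their quotients as algebras whose operations are the polymorphisms.

\begin{lemma}\label{lem:clause}
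Let $A$ and $A'$ be algebras isomorphic to forks, and suppose that a three-element subset of $A\times A'$ is invariant. Then both bijections $A\to A'$ are isomorphisms, and every ternary polymorphism acts on $A$ as a projection or as the majority operation.
\end{lemma}

\begin{proof}
Identify both sets with $\{0,1\}$. The given subset is a 2-clause. Negation is invariant on both sides, so all four 2-clauses are invariant. Their conjunctions include both bijections. It follows that the order $0\le1$ on $A$ is invariant too. A monotone ternary Boolean operation commuting with negation is a projection or the majority.
\end{proof}

A 4-ary operation $e$ is an \emph{edge operation} (a 3-edge operation in the terminology of~\cite{BIMMVW10}) if
\begin{equation}\label{eq:edge}
e(b,b,a,a)=e(b,a,b,a)=e(a,a,a,b)=a\qquad\text{for all }a,b.
\end{equation}
The induction below is related to the preservation of cube terms under Mal'tsev products~\cite{FM17}.

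\begin{lemma}\label{lem:edge}
Some polymorphism of $\Lambda$ is an edge operation on every cell.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the class of non-empty invariant subsets of finite products of cells. Every member with at least two elements has a homomorphism onto a fork. To find one, project to a non-constant coordinate and halve that cell until the projection meets both halves.

We claim that if $A_1,A_2,A_3\in\mathcal A$ and an invariant relation $R\subseteq A_1\times A_2\times A_3$ contains
\begin{equation}\label{eq:four}
(b_1,b_2,a_3),\quad(b_1,a_2,a_3),\quad(a_1,b_2,a_3),\quad(a_1,a_2,b_3),
\end{equation}
then it contains $(a_1,a_2,a_3)$. Take a counterexample with $|A_1|+|A_2|+|A_3|$ minimal. Then $a_i\ne b_i$, and these two elements generate $A_i$. Let $\pi_i$ map $A_i$ homomorphically onto a fork.

Suppose that some $\pi_i$ is not injective. By minimality, the claim holds for the image of $R$ under $\pi_i$ in coordinate $i$. So $R$ contains the tuple $(a_1,a_2,a_3)$ with $a_i$ replaced by some $a_i'$ such that $\pi_i(a_i')=\pi_i(a_i)$. Now all four tuples~\eqref{eq:four} stay in $R$ when $b_i$ is replaced by $a_i'$. For $i=3$ this is immediate. For $i=1$, the invariant set $\{z:(z,b_2,a_3)\in R\}$ contains $a_1$ and $b_1$, so it is all of $A_1$. The case $i=2$ is symmetric. Restricting $A_i$ to the fibre of $\pi_i$ containing $a_i$ gives a smaller counterexample.

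Hence all three algebras are isomorphic to forks. Write $a_i=0$ and $b_i=1$, so that $R$ contains $110,100,010,001$ but not $000$. The relation $R(x,y,0)$ is the clause $x\vee y$. By Lemma~\ref{lem:clause} and its proof, the identity $A_1\to A_2$ is an isomorphism and the order is invariant on both. The formula $\exists x'\le x\ R(x',0,z)$ then defines the clause $x\vee z$, so the identity $A_1\to A_3$ is an isomorphism as well. Since no fork is projective, some polymorphism is the majority on all three algebras. It maps $100,010,001$ to $000$. This contradiction proves the claim.

Let $A$ be the product having one factor $C$ for each cell $C$ and each pair $(a,b)\in C^2$. Let $\mathbf a,\mathbf b\in A$ have the entries $a$ and $b$ in that factor. Apply the claim to the subalgebra of $A^3$ generated by~\eqref{eq:four} with $a_i=\mathbf a$ and $b_i=\mathbf b$. We obtain a polymorphism that maps the four generators to $(\mathbf a,\mathbf a,\mathbf a)$, which is~\eqref{eq:edge} on every cell.
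\end{proof}

\subsection{Solving the constraints}\label{sec:solve}

The next lemma is the few subpowers algorithm of~\cite{BIMMVW10,IMMVW10}. We include a proof because we need a running time that is also polynomial in the domain size.

\begin{lemma}\label{lem:few}
Given sets $A_1,\dots,A_n$, the table of an edge operation on each of them, and constraints of arity at most three preserved by these operations, one can find a solution or report that none exists in polynomial time.
\end{lemma}

\begin{proof}
Write $e$ for the coordinatewise operation, $\kappa=\max|A_i|$, and $\delta_a(b)=e(a,b,a,a)$. Let $R\subseteq\prod A_i$ be closed under $e$. A \emph{split} of $R$ is a triple $(i,a,b)$ such that $a\ne b$, the element $b$ is periodic under $\delta_a$, and some $\mathbf u,\mathbf v\in R$ agree before position $i$ and have $u_i=a$, $v_i=b$. Splits can be transferred:
\begin{itemize}
\item[(T)] If $(i,a,b)$ is a split and $\mathbf r\in R$ has $r_i=a$, then some tuple of $R$ agrees with $\mathbf r$ before position $i$ and has $b$ at position $i$.
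\end{itemize}
Indeed, $e(\mathbf u,\mathbf v,\mathbf r,\mathbf r)$ has the required prefix and has $\delta_a(b)$ at position $i$. Fewer than $\kappa$ applications of $\mathbf z\mapsto e(\mathbf r,\mathbf z,\mathbf r,\mathbf r)$ turn this entry into $b$.

A \emph{frame} of $R$ is a subset of size $O(n^2\kappa^2)$ that has the same projections as $R$ on every set of at most two coordinates and contains witnesses $\mathbf u,\mathbf v$ for every split. We show that the closure $F$ of a frame is $R$. Let $\mathbf a\in R$. By induction on $n$, some $\mathbf b\in F$ agrees with $\mathbf a$ before position $n$. The element $\beta=\delta_{a_n}^{\kappa}(b_n)$ is periodic under $\delta_{a_n}$. Iterating $\mathbf z\mapsto e(\mathbf a,\mathbf z,\mathbf a,\mathbf a)$ on $\mathbf b$ shows that either $\beta=a_n$, or $(n,a_n,\beta)$ is a split of $R$ and hence of $F$.

We prove by induction on $|I|$ that for each $I\subseteq\{1,\dots,n-1\}$ some tuple of $F$ agrees with $\mathbf a$ on $I\cup\{n\}$. This is clear for $|I|\le1$. Otherwise take distinct $i,j\in I$ and such tuples $\mathbf u$ for $I\setminus\{i\}$ and $\mathbf v$ for $I\setminus\{j\}$. By (T), changing the last entry of $\mathbf u$ to $\beta$ gives a tuple $\mathbf u'\in F$. Applying $\mathbf z\mapsto e(\mathbf u,\mathbf z,\mathbf u,\mathbf v)$ to $\mathbf b$ exactly $\kappa$ times gives $\mathbf b'\in F$ that agrees with $\mathbf a$ on $I$ and ends in $\beta$. By~\eqref{eq:edge}, the tuple $e(\mathbf u',\mathbf u,\mathbf b',\mathbf v)$ is as required. Hence $F=R$.

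Given a frame of $R$, each of the following tasks takes polynomial time.
\begin{itemize}
\item[(a)] \emph{Compute the projection of $R$ on at most five coordinates, with a tuple of $R$ for each value.} Apply $e$ for as long as new values appear. There are at most $\kappa^5$ values.
\item[(b)] \emph{Compute a frame of the tuples of $R$ with a given prefix.} Fix the entries one at a time. When entry $j$ is fixed, (a) supplies the binary projections. The new splits are the old splits $(i,a,b)$ with $i>j$ for which some remaining tuple has $a$ at position $i$. Witnesses come from (a) and (T).
\item[(c)] \emph{Compute a frame of the set $R'$ of tuples of $R$ that satisfy one more constraint.} Again (a) supplies the binary projections. To test a candidate split $(i,a,b)$, use (a) to find any $\mathbf r\in R'$ with $r_i=a$. By (T) it suffices to look for a tuple of $R'$ beginning with $r_1,\dots,r_{i-1},b$. This is done by (b) and (a).
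\end{itemize}
Start with a frame of the full product and add the constraints one by one using (c).
\end{proof}

The polymorphism of Lemma~\ref{lem:edge} is not given to the algorithm. We compute a substitute in stages, each stage providing the operations needed to solve the next. This idea is due to Carbonnel~\cite{Car16}, who used it for conservative languages.

\begin{proposition}\label{prop:uniform}
One algorithm, polynomial in the sizes of $H$ and the instance, finds a solution to an instance of $\CSP(\Lambda)$ or reports that none exists.
\end{proposition}

\begin{proof}
As there is no wide fork, each $R_\tau$ with $d_\tau\ge3$ can be replaced by the binary relation $y\in N_\tau(x)$. All relations of $\Lambda$ then have arity at most three. Treat each connected component of the instance separately, and try every value $x$ of one of its variables. A spanning tree of the component confines each variable to a cell $N_w(x)$. Halve these cells repeatedly by Lemma~\ref{lem:halving}. This gives a list $C_1,\dots,C_m$ of polynomial length, which we order by size.

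A \emph{$j$-table} is a family of edge operations on $C_1,\dots,C_j$ that preserves $R\cap(C_{i_1}\times\dots\times C_{i_r})$ for every $R\in\Lambda$ and all $i_1,\dots,i_r\le j$. The operations need not agree where cells overlap. Given a $j$-table, Lemma~\ref{lem:few} solves every instance whose domains are among $C_1,\dots,C_j$. So it suffices to find an $m$-table. For the initial segment of singletons the table is trivial.

Suppose that we have a $j$-table and that $|C_{j+1}|\ge2$. The $(j+1)$-tables are the solutions of the following instance of polynomial size. For every $i\le j+1$ and every quadruple in $C_i^4$ it has a variable with domain $C_i$. Singleton constraints express~\eqref{eq:edge}. Every four tuples of a relation $R\cap(C_{i_1}\times\dots\times C_{i_r})$ give one constraint $R$.

The only domain not covered by the $j$-table is $C_{j+1}$. Try each of the $2^{16}$ four-variable operations on the set of its two halves, and confine each variable with domain $C_{j+1}$ to the half that this operation prescribes. All domains are now among $C_1,\dots,C_j$, so we can solve the instance. At least one attempt succeeds, namely the one induced by the polymorphism of Lemma~\ref{lem:edge}.
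\end{proof}

\subsection{From vertex maps to covering projections}

The matching arguments in the next lemma are those of~\cite{BFHJK21,BFJKS25}.

\begin{lemma}\label{lem:toCSP}
Let $H$ be reduced and not harmful, and let $G$ be typed. In polynomial time one can either conclude that $G$ does not cover $H$, or construct an instance of $\CSP(\Gamma^+)$ whose solutions are exactly the vertex maps of the covering projections $G\to H$. If $G$ has no semi-edges, the instance uses only $\Gamma$.
\end{lemma}

\begin{proof}
Take the vertices of $G$ as variables. For each vertex and each type $\tau$ at it, impose $R_\tau$ on the vertex and the heads of its $\tau$-darts. Let $f$ satisfy these necessary constraints.

If $\tau\ne\bar\tau$ or $x\ne y$, the $\tau$-darts from $f^{-1}(x)$ to $f^{-1}(y)$ form a regular bipartite multigraph between tails and heads. K\H{o}nig's theorem distributes them among the $\tau$-darts from $x$ to $y$. So $f$ extends to a covering projection if and only if, for every $\tau=\bar\tau$ and every $x$, the $\tau$-edges inside $f^{-1}(x)$ cover the graph $F(b,c)$ formed by the $\tau$-edges inside $\{x\}$.

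We examine this condition on each component $K$ of the graph formed by the $\tau$-edges of $G$. It holds if $d_\tau=1$. It also holds if $K$ is bipartite, again by K\H{o}nig's theorem. Let $K$ be non-bipartite.

\smallskip\noindent\emph{Case 1: $d_\tau\ge3$.} Since there is no wide fork, the $\tau$-edges of $H$ form one-vertex components and bundles of parallel edges. Hence $f$ is constant on $K$. No vertex is overloaded, so $K$ must cover $F(b,c)$ with $b\in\{0,1\}$ and $b+2c=d_\tau$, whatever $f$ is. We test this directly, using Petersen's 2-factor theorem. For $b=0$ it means that $K$ has no semi-edge. For $b=1$ it means that no vertex of $K$ has two semi-edges and that the vertices without a semi-edge induce a subgraph of $K$ with a perfect matching.

\smallskip\noindent\emph{Case 2: $d_\tau=2$.} Now $K$ is an odd cycle without semi-edges, or a path with a semi-edge at each end. The set $f(K)$ spans a component of the $\tau$-edges of $H$. If $|f(K)|\ge2$, only $F(0,0)$ and $F(1,0)$ occur, and the condition holds. In that case $|f(K)|$ is even. Indeed, if $|f(K)|\ge3$, the sets $N_\tau(x)$ with $x\in f(K)$ have two elements each, and they partition $f(K)$ by Lemma~\ref{lem:halving}. An odd cycle cannot cover a graph of even order.

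Consequently, for an odd cycle the condition says exactly that one of its vertices is mapped into $L_\tau$. For a path it says exactly that an end vertex is mapped into $S_\tau$. We add these constraints.
\end{proof}

\begin{proof}[Proof of the algorithmic statements of Theorem~\ref{thm:main} for connected $H$]
Elementary graphs were treated in Section~\ref{sec:prelim}. Otherwise apply (R1) to each component of $G$, check that the result is typed, and use Lemma~\ref{lem:toCSP} and Proposition~\ref{prop:uniform}. Since the languages contain all singletons, the images of branch vertices may be prescribed as well.

To determine the class of $H$, first look for wide forks and overloaded vertices in $H^r$. If there are none, use the following standard argument~\cite{CL17} for $\Lambda=\Gamma$ and for $\Lambda=\Gamma^+$. The ternary polymorphisms of $\Lambda$ are the solutions of its \emph{indicator instance}. This instance has a variable for each triple of vertices from one block, and a constraint for each three tuples from one relation. For every fork and every ternary operation on it other than a projection, prescribe this operation by singleton constraints. Run the algorithm of Proposition~\ref{prop:uniform} within its time bound and verify any solution it returns. If no fork is projective, some run succeeds for each fork. If a fork is projective, no run for that fork can succeed.
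\end{proof}

\section{Proof of Theorem~\ref{thm:main} --- NP-hard cases}\label{sec:hard}

Membership in NP is clear. The target $H$ is fixed, and it is connected until Section~\ref{sec:disconnected}.

A \emph{gadget} is a typed graph in which some darts are \emph{dangling}, that is, have no reverse. Two dangling darts of types $\tau$ and $\bar\tau$ can be \emph{joined} into an edge. A \emph{covering} of a gadget is a map to $H$ that preserves blocks, types and tails, preserves reversal where it is defined, and is bijective on the darts at each vertex.

For each block $B$ fix a set of \emph{ports}, with $d_\tau$ ports of each type $\tau$ leaving $B$. We index the darts at every vertex assigned $B$ by these ports. A \emph{star} of $B$ is a type-preserving bijection $s$ from the ports onto the darts at some vertex of $B$, called the \emph{centre} of $s$. The coverings of a single vertex with all darts dangling are exactly the stars.

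\subsection{Anti-vertices of large girth}

We first recall the switching argument of Erd\H{o}s and Sachs~\cite{ES63}; see Hoory~\cite{Hoo24} for its use with covers.

\begin{lemma}\label{lem:lift}
Let $M$ be a fixed bipartite graph of maximum degree at most $\Delta$, where $\Delta\ge3$. For every $g\ge3$, a cover of $M$ with girth at least $g$ and $O((\Delta-1)^g)$ vertices can be constructed in time polynomial in $(\Delta-1)^g$.
\end{lemma}

\begin{proof}
Start with $4(\Delta-1)^g$ disjoint copies of $M$. While the girth $\ell$ is less than $g$, take an edge $uv$ on a shortest cycle. Fewer than $4(\Delta-1)^g$ vertices lie within distance $g$ of $\{u,v\}$. So there is an edge $u'v'$ over the same edge of $M$, with $u'$ over the same vertex as $u$, whose ends have distance at least $g$ from $\{u,v\}$. Replace the two edges by $uv'$ and $u'v$. The result still covers $M$.

A cycle through a new edge either contains an old path from $\{u,v\}$ to $\{u',v'\}$, or consists of the two new edges, a $u$--$v$ path and a $u'$--$v'$ path. Its length is more than $g$ in the first case and at least $2\ell$ in the second. So no shorter cycle appears and the number of $\ell$-cycles decreases. There are at most $\Delta^g$ such cycles through each vertex, which bounds the number of steps.
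\end{proof}

Our basic gadget behaves like a vertex with all darts reversed. It is obtained by deleting a vertex from a graph that covers $H$ in many ways, an idea introduced by Kratochvíl, Proskurowski and Telle~\cite{KPT97} and generalized in~\cite{KKK}. The difficulty is to exclude coverings that do not extend to the deleted vertex. We do so by building parity checks into the graph. The gluing follows the pattern of Leighton's theorem~\cite{Lei82}.

\begin{lemma}\label{lem:anti}
For each block $B_0$ there is a simple gadget, the \emph{anti-vertex} of $B_0$, with one dangling dart $\alpha_p$ for every port $p$ of $B_0$, such that:
\begin{enumerate}
\item for every star $s$ of $B_0$, some covering $f$ has $f(\alpha_p)=\overline{s(p)}$ for all $p$;
\item if $H$ is reduced, then for every covering $f$ the map $p\mapsto\overline{f(\alpha_p)}$ is a star.
\end{enumerate}
If $H$ is reduced and $g\ge3$, the anti-vertex can be chosen so that joining its dangling darts to one new vertex, port by port, gives a graph of girth at least $g$. It then has $O((\Delta-1)^g)$ vertices and is constructible in time polynomial in $(\Delta-1)^g$.
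\end{lemma}

\begin{proof}
Assume first that $H$ is reduced. Let $\Sigma_B$ be the set of stars of a block $B$. A \emph{check} of $B$ is a family $\gamma=(\gamma_p)$, with a function $\gamma_p\colon D_\tau\to\F_2$ for each port $p$ of type $\tau$, such that
\begin{equation}\label{eq:check}
\sum_p\gamma_p(s(p))=0
\end{equation}
for all $s\in\Sigma_B$. The checks form a vector space $W_B$. For a port $q$ and a dart $a$ with tail in $B$, the formula
\[
\gamma^{a,q}_p(b)=[b=a]+[p=q]\,[t(b)=t(a)]
\]
defines a check, where brackets denote truth values. These checks give two facts.
\begin{itemize}
\item[(i)] For a port $p$ of type $\tau$, the linear map $\gamma\mapsto\gamma_p$ from $W_B$ to $\F_2^{D_\tau}$ is onto. Indeed, $\gamma_p^{a,q}$ is the indicator of $a$ whenever $q\ne p$.
\item[(ii)] A type-preserving map $s$ from ports to darts that satisfies~\eqref{eq:check} for all checks is a star. Indeed, fix $q$. The checks $\gamma^{a,q}$ say that $s$ takes every dart at $t(s(q))$ an odd number of times, and there are as many ports as such darts.
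\end{itemize}

Put $k=|\Sigma_{B_0}|$ and $r=|W_{B_0}|$. A \emph{label} of a block $B$ is a tuple $(s_1,\dots,s_k;\gamma^1,\dots,\gamma^r)\in\Sigma_B^k\times W_B^r$. Its \emph{trace} at a port $p$ of type $\tau$ is
\[
(s_1(p),\dots,s_k(p);\gamma^1_p,\dots,\gamma^r_p)\in T_\tau:=D_\tau^k\times(\F_2^{D_\tau})^r.
\]
By symmetry of the stars and by (i), the trace of a uniformly random label is uniform on $T_\tau$. Reversal of darts identifies $T_\tau$ with $T_{\bar\tau}$.

Choose a positive integer $\nu$ divisible by the number of labels of each block. For each $B$ take $\nu|B|$ left vertices, with every label used equally often, and as many right vertices, labelled in the same way. The number of left darts of type $\tau$ with a given trace is $\nu|D_\tau|/|T_\tau|$. By~\eqref{eq:balance} this equals the number of right darts of type $\bar\tau$ with the reversed trace. Join these two sets of darts by a bijection, for every type and trace. We get a typed bipartite graph. Pass to a cover $M$ of it of girth at least $g$ by Lemma~\ref{lem:lift}, and lift the labels. The traces at the two ends of each edge of $M$ are still mutually reverse.

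Let $v$ be a vertex of $M$ assigned $B_0$ whose label lists all stars and all checks of $B_0$. Delete $v$ and its darts, and let $\alpha_p$ be the former reverse of the dart of $v$ at port $p$. For each $i$, the $i$-th stars of all labels form a covering projection $M\to H$. This proves Part~1.

Let $f$ be any covering of the gadget, and put $s(p)=\overline{f(\alpha_p)}$. Fix $j$. At each vertex of the gadget, $f$ induces a star, which satisfies the $j$-th check of that vertex. Add up these equations. The two terms belonging to an edge cancel, because the traces are mutually reverse. The terms of the dangling darts say that $s$ satisfies the $j$-th check of $v$. As $j$ was arbitrary, $s$ is a star by (ii).

If $H$ is not reduced, only Part~1 is claimed. The same construction with $r=0$ and $g=3$ proves it.
\end{proof}

\subsection{Wires and couplers}

Let $H$ be reduced. In any covering, each vertex and each anti-vertex has a star. Joining a vertex and an anti-vertex of the same block \emph{at port $p$} means joining the dart $p$ of the vertex to $\alpha_p$. This forces the two stars to agree at $p$, and hence to have the same centre.

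A \emph{wire} of type $\tau$ is a vertex and an anti-vertex joined at all ports except one port of type $\tau$. The two stars then agree at this port too. So the images of the two dangling darts are mutually reverse, and every dart of $D_\tau$ can occur.

\begin{proposition}\label{prop:girth}
Let $H$ be reduced, of maximum degree at most $\Delta$, and let $g\ge3$. A typed graph $G$ with $m$ vertices and no semi-edges can be transformed into a typed graph $G'$ of girth at least $g$ with $O(m(\Delta-1)^g)$ vertices, such that $G'$ covers $H$ if and only if $G$ does. The time is polynomial in $m(\Delta-1)^g$.
\end{proposition}

\begin{proof}
Cut every edge of $G$ into two dangling darts and reconnect them through a wire. This does not change whether the graph covers $H$. A wire is a graph of girth at least $g$ with one edge cut. Every cycle of $G'$ lies inside a wire or traverses one from end to end, so its length is at least $g$.
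\end{proof}

\begin{lemma}\label{lem:coupler}
Let $H$ be reduced, and let $\tau,\tau'$ be types leaving the same block. There is a gadget without semi-edges, the \emph{coupler}, whose dangling darts are two \emph{inputs} of types $\bar\tau,\bar\tau'$ and two \emph{outputs} of types $\tau,\tau'$, with the following properties. If a covering maps the inputs to $\bar a,\bar a'$ and the outputs to $b,b'$, then $t(a)=t(a')$ and $\{a,a'\}=\{b,b'\}$. Conversely, all $a\in D_\tau$ and $a'\in D_{\tau'}$ with a common tail occur in a covering with $b=a$ and $b'=a'$.
\end{lemma}

\begin{proof}
Choose ports $p,p'$ of types $\tau,\tau'$, distinct if possible, and a port $q\notin\{p,p'\}$. Take two wires, with free ports $p$ and $p'$. Exchange their joins at $q$, so that each vertex is joined at $q$ to the anti-vertex of the other wire. The dangling darts of the anti-vertices are the inputs, and those of the vertices are the outputs.

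There are at least three ports, so each vertex is still joined to its own anti-vertex. Hence all four stars have the same centre $x$. The stars of the two vertices together list every dart at $x$ twice, and so do the stars of the two anti-vertices. Cancelling the joined ports leaves $\{a,a'\}=\{b,b'\}$.

For the converse, the choice of the ports guarantees a dart $c\notin\{a,a'\}$ at the common tail that has the type of $q$. Give both parts of the first wire a star with $p\mapsto a$ and $q\mapsto c$. Give both parts of the second wire a star with $p'\mapsto a'$ and $q\mapsto c$.
\end{proof}

\subsection{Garbage collection}

The next lemma disposes of unused dangling darts; compare the completion of partial covers in~\cite{KKK}. It does not require $H$ to be reduced.

\begin{lemma}\label{lem:garbage}
Every gadget $X$ can be extended in polynomial time to a typed graph $\widehat X$ such that the coverings of $X$ are exactly the restrictions of the covering projections $\widehat X\to H$. If $X$ has no semi-edges, neither has $\widehat X$.
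\end{lemma}

\begin{proof}
Add an anti-vertex for every vertex of $X$. Each dart of $X$ then has a partner, the dangling dart of this anti-vertex at the same port. Join the partners of two darts that form an edge, make the partner of a semi-edge into a semi-edge, and join each dangling dart of $X$ to its partner. By Lemma~\ref{lem:anti}(1), a covering of $X$ extends by giving each anti-vertex the star of its vertex.
\end{proof}

\subsection{Harmful and exceptional graphs}

\begin{proposition}\label{prop:fromCSP}
Let $H$ be reduced. Then $\CSP(\Gamma^+)$ reduces in polynomial time to \Cov{H}, and $\CSP(\Gamma)$ reduces to \Cov{H} for inputs without semi-edges.
\end{proposition}

\begin{proof}
Instances that use an empty relation, or prescribe two different values for one variable, are rejected at once.

We first remove the singletons. Add a variable $z_x$ for each $x\in V(H)$, with all constraints $R_\tau$, $L_\tau$ (and $S_\tau$, for $\Gamma^+$) that the assignment $z_x=x$ satisfies. Identify each variable constrained to $\{x\}$ with $z_x$, and drop the singleton constraint. A solution of the new instance induces on the variables $z_x$ a map $\sigma\colon V(H)\to V(H)$. It preserves every $R_\tau$, so its image is closed under taking neighbours. Thus $\sigma$ is a permutation. Its inverse is a power of it, and so preserves the same relations. Composing the solution with $\sigma^{-1}$ solves the original instance.

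A gadget with distinguished dangling darts, called \emph{terminals}, \emph{realizes} the relation formed by the tails of the images of the terminals over all its coverings. A vertex with a loop of type $\tau$ realizes $L_\tau$, and a vertex with a semi-edge of type $\tau$ realizes $S_\tau$. In both cases the other darts dangle, and one of them is the terminal.

To realize $R_\tau$, where $\tau$ leads from $B$ to $B'$ and $d=d_\tau$, take vertices $u,u'$ assigned $B$ and $v_1,\dots,v_d$ assigned $B'$. Join the first $\tau$-darts of $u$ and $u'$ to the inputs of a coupler for $\tau,\tau$. Join its outputs to the outputs of a coupler for $\bar\tau,\bar\tau$, and join one input of this second coupler to a $\bar\tau$-dart of $v_1$. Join the other $\tau$-darts of $u$ to $\bar\tau$-darts of $v_2,\dots,v_d$. The terminals are unused darts at $u',v_1,\dots,v_d$.

In a covering $f$, the first coupler forces $f(u)=f(u')$. The second coupler forces the images of both outputs of the first to have head $f(v_1)$. One of these images is the image of the first $\tau$-dart of $u$. Hence $(f(u'),f(v_1),\dots,f(v_d))\in R_\tau$. Conversely, every tuple of $R_\tau$ is obtained by giving $u$ and $u'$ the same suitable star.

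Take one such gadget for each constraint. For each variable, join its first two terminals to the inputs of a coupler. Join one output and its third terminal to the inputs of another coupler, and so on. By Lemma~\ref{lem:coupler}, this forces the images of its terminals to have a common tail and imposes nothing else. Finally apply Lemma~\ref{lem:garbage}.
\end{proof}

\begin{proof}[Proof of the hardness statements of Theorem~\ref{thm:main} for connected $H$]
Assume first that $H$ is reduced. We use the NP-completeness of 3-colouring and of positive 1-in-3 satisfiability~\cite{Sch78}.

\smallskip\noindent\emph{Case 1: $H$ has a wide fork $N_\tau(x)$.} Choose three $\tau$-darts at $x$ whose heads are not all equal. In $R_\tau$, fix $x$ and the heads of the other $\tau$-darts by singletons. What remains is the set of permutations of a triple $(y,y,y')$ or $(y,y',y'')$, with distinct letters denoting distinct vertices. The first relation expresses 1-in-3 satisfiability and the second expresses 3-colouring. So $\CSP(\Gamma)$ is NP-hard.

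\smallskip\noindent\emph{Case 2: there is no wide fork, and a fork $\{y,y'\}$ is projective for $\Lambda$.} Over all solutions of the indicator instance of $\Lambda$, the variables $(y',y,y)$, $(y,y',y)$ and $(y,y,y')$ take precisely the three triples of values in $\{y,y'\}$ with exactly one $y'$. So $\CSP(\Lambda)$ is NP-hard.

\smallskip\noindent\emph{Case 3: there is no wide fork, and some vertex is overloaded in type $\tau$.} Let $X=\{x:(x,\dots,x)\in R_\tau\}$. The $\tau$-edges at each $x\in X$ form a graph $F(b_x,c_x)$. Choose $x_0\in X$ with $b=b_{x_0}$ maximal, and put $c=c_{x_0}$. Then $b\ge2$ and $b+c\ge3$. For such parameters, \Cov{F(b,c)} is NP-complete for simple inputs~\cite{BFHJK21}. If no other type leaves the block of $x_0$, then $H=F(b,c)$ and we are done.

Otherwise let $G$ be a simple $d_\tau$-regular graph. Turn each component of $G$ into a gadget with edges of type $\tau$, all other darts dangling, and one terminal. This terminal can have tail $x\in X$ if and only if the component covers $F(b_x,c_x)$. Take the instance on the variables $z_x$ from the proof of Proposition~\ref{prop:fromCSP}, for the language $\Gamma$. Use each of the new gadgets as a unary constraint on every $z_x$ with $x\in X$, and build a graph as in that proof.

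If $G$ covers $F(b,c)$, it covers every $F(b_x,c_x)$, since two disjoint perfect matchings form a 2-factor. Then $z_x=x$ is a solution. Conversely, every solution permutes $X$. So some $z_x$ with $x\in X$ takes the value $x_0$, and $G$ covers $F(b,c)$.

\smallskip
With Proposition~\ref{prop:fromCSP}, these cases show that \Cov{H} is NP-hard if $H$ is exceptional, and NP-hard for inputs without semi-edges if $H$ is harmful.

Now let $H$ be any connected harmful or exceptional graph, and apply the above to $H^r$. In the exceptional case (R2) finishes the proof. In the harmful case, apply Proposition~\ref{prop:girth} to an $m$-vertex instance, and then apply (R2). The result has girth at least $g$ and has $n\le Cm(\Delta-1)^g$ vertices, where $C\ge1$ depends only on $H$. Choose $g=3+\lceil\varepsilon^{-1}\log_{\Delta-1}(Cm)\rceil$. Then the reduction is polynomial and $\log_{\Delta-1}n\le(1+\varepsilon)g$, so $g\ge(1-\varepsilon)\log_{\Delta-1}n$.
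\end{proof}

\subsection{Disconnected targets}\label{sec:disconnected}

We follow the approach of~\cite{BFJKS24}. Let $H$ have components $H_1,\dots,H_m$. Suppose we know which $H_i$ each component of an $n$-vertex input covers. Then dynamic programming over the at most $(n+1)^m$ vectors of preimage sizes decides whether the input covers $H$. This gives the polynomial cases.

Let $\mathcal G$ be the class of all graphs or the class of simple graphs, and let \Cov{H_1} be NP-hard on $\mathcal G$. Every connected graph has a simple cover, by Lemma~\ref{lem:lift} applied to its bipartite double cover. Call $H_i$ \emph{strong} if all its connected covers in $\mathcal G$ cover $H_1$. For $i\ge2$, fix a connected $k_i$-fold cover $G_i\in\mathcal G$ of $H_i$, chosen not to cover $H_1$ if $H_i$ is not strong. Put $\mu=k_2\cdots k_m$.

We may assume that the input $G\in\mathcal G$ has $k|V(H_1)|$ vertices for an integer $k$. Let $G^*$ consist of $\mu$ copies of $G$ and $k\mu/k_i$ copies of each $G_i$. If $G$ covers $H_1$, then $G^*$ covers $H$. Conversely, suppose that $G^*$ covers $H$. Only components of the copies of $G$, and copies of $G_i$ with $H_i$ strong, can be mapped to strong components. Together they have exactly the required number of vertices, so all of them are mapped there. Hence every component of $G$ covers $H_1$.

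This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:girth} is an immediate consequence.

\section{Proofs of Theorems~\ref{thm:catalogue}, \ref{thm:sizes} and~\ref{thm:block}}

\subsection{Proof of Theorem~\ref{thm:catalogue}}

By Lemma~\ref{lem:clusters}, the size of a cluster divides the size of its block. We may assume that $H$ has no wide fork. Fix $\Lambda\in\{\Gamma,\Gamma^+\}$, and let $\mathcal U$ be the corresponding family of sets $L_\tau$, or of sets $L_\tau$ and $S_\tau$. We must show that no fork is projective for $\Lambda$ if and only if all cells have size $1$, $2$ or $4$ and there is no conflict for $\mathcal U$.

\medskip\noindent\emph{Necessity.} Suppose that no fork is projective. By Lemma~\ref{lem:halving} and the assumption on clusters, all cells have size $1$, $2$ or $4$.

Every bisection $\{K,K'\}$ of a cluster $C$ is an invariant equivalence relation. This is trivial for $|C|=2$, so let $|C|=4$ and $K=N_w(x)$. By Lemma~\ref{lem:halving}(1), the cells $N_w(\cdot)$ inside $C$ are the classes of an invariant equivalence. If $K'$ is one of them, we are done. Otherwise the vertices of $K'$ form singleton classes. A two-element cell $Y$ meeting both $K$ and $K'$ would then give a cell $N_{\bar ww}(Y)$ of size three. So the halves of $C$ from Lemma~\ref{lem:halving}(2) are $K$ and $K'$, and again we are done.

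Thus every bisection is a two-element algebra. Linked bisections are isomorphic, because both kinds of link give an invariant bijection between them.

Each bisection is also isomorphic to a fork. Let its half $K$ be a cell. If $C=N_w(z)$, then $N_{\bar ww}(K)=C$. Follow this word from $K$ one type at a time. As long as the density does not grow, all $\bar\tau$-darts from $N_\tau(K)$ return to $K$, so we pass to a linked bisection, whose half we again call $K$. At the first step where the density grows, $N_\tau(K)$ is a whole cluster. Each vertex of that cluster has a $\bar\tau$-dart into $K$, and exactly half of all $\bar\tau$-darts leaving the cluster end in $K$. Hence some fork has one vertex in each half, which gives the isomorphism.

If a cluster has three bisections, identify it with $\F_2^2$ so that they are given by $x$, $y$ and $x+y$. The operations induced on them by a ternary polymorphism satisfy $\varphi_1(\mathbf x)+\varphi_2(\mathbf y)=\varphi_3(\mathbf x+\mathbf y)$. By idempotence they are equal and additive. So on a linear bisection every ternary polymorphism is a projection or the minority operation $x_1+x_2+x_3$.

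A cluster with a monotone bisection is the product of this bisection and another one, and it has an invariant three-element subset. By Lemma~\ref{lem:clause}, every ternary polymorphism is a projection or the majority on a monotone bisection. A conflict would therefore give a projective fork.

\medskip\noindent\emph{Sufficiency.} Equip a bisection with the minority operation if a chain of links connects it to a linear bisection, and with the majority operation otherwise. Define $\varphi(x_1,x_2,x_3)$ as follows.
\begin{itemize}
\item If the arguments are not in one cluster, or their cluster has no bisection, return $x_1$.
\item If their cluster has exactly one bisection and all three lie in one half, return their majority. If it has exactly one bisection and they meet both halves, return the first argument lying in the half selected by the operation of the bisection.
\item If their cluster has two or three bisections, return the vertex that lies in the selected half of each. With three bisections this is $x_1+x_2+x_3$ in $\F_2^2$.
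\end{itemize}
Then $\varphi$ induces the chosen operation on every bisection. It commutes with every permutation of a cluster that preserves each of its bisections. A fork is a two-element cluster or a half of a bisection, so $\varphi$ is the majority or the minority on it. It remains to show that $\varphi$ is a polymorphism. It is clearly idempotent.

Consider three tuples of $R_\tau$. If their first entries are not in one cluster, then by Lemma~\ref{lem:clusters} the same holds in every coordinate, and $\varphi$ returns the first tuple. So consider the adjacency relation $E$ given by the $\tau$-darts from a cluster $C$ to $C'=N_\tau(C)$. As there is no wide fork, $E$ is a bijection, a two-to-one map in one of the two directions, or comes from a 2-regular bipartite multigraph. In the last case all cycles have length two or four, since a longer one gives a cell of size three. This leaves four possibilities.
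\begin{enumerate}
\item $E$ is a bijection. It matches the bisections of $C$ with linked bisections of $C'$.
\item $E=C\times C'$.
\item $E$ joins corresponding halves of two linked bisections completely.
\item $E=(\{a,b\}\times\{a',b'\})\cup\{(c,c'),(d,d')\}$. There is no cell of size three, so $ab|cd$ and $a'b'|c'd'$ are the only bisections of $C$ and $C'$. They are linked.
\end{enumerate}
In each case the definition of $\varphi$ shows that it preserves $E$. It also commutes with the involution $\sigma$ of $C'$ that exchanges the two vertices of every fork $N_\tau(x)$, because $\sigma$ preserves each bisection of $C'$. For $d_\tau=2$, the tuples of $R_\tau$ over $C$ are the triples $(x,y,\sigma(y))$ with $(x,y)\in E$. For other $d_\tau$ they are the tuples $(x,y,\dots,y)$ with $(x,y)\in E$. So $\varphi$ preserves $R_\tau$.

Finally, let $U\in\mathcal U$. The coordinatewise majority of three points of $\{0,1\}^2$ is one of them. Hence $\varphi$ returns one of its arguments, except possibly on a cluster $C$ with at least two bisections, one of which carries the minority. There $|U\cap C|\ne3$, since there is no conflict. If $|U\cap C|=2$, the bisections separating these two vertices are linked and carry the same operation, so $U\cap C$ is preserved. The other sizes are trivial. \qed

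\subsection{Proof of Theorem~\ref{thm:sizes}}

Let $H$ be connected, with no block of size divisible by $4$. If $H$ is elementary, it is harmless. Otherwise, by (R3) and Lemma~\ref{lem:clusters}, no cluster of $H^r$ has size divisible by $4$, so there is no linear bisection and no conflict. By Theorem~\ref{thm:catalogue}, the graph $H$ is harmless if $H^r$ has no wide fork, no overloaded vertex and no cell with more than two vertices, and it is harmful otherwise. Theorem~\ref{thm:main} now gives Strong Dichotomy.

The blocks of a component of a graph are its intersections with the blocks of the whole graph. So a graph with blocks of size at most three has no exceptional component, and it satisfies Strong Dichotomy as well.

For the last statement, take the vertex set $\{0,1,2,3\}\times\mathbb Z_k$ with the following edges for each $i\in\mathbb Z_k$:
\begin{itemize}
\item a red undirected cycle $(0,i),(1,i),(2,i),(3,i)$;
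\item green directed edges from $(v,i)$ to $(\pi(v),i+1)$, where $\pi$ is the 3-cycle $(1\,2\,3)$;
\item a blue loop at $(0,i)$, and two blue semi-edges at each of $(1,i),(2,i),(3,i)$.
\end{itemize}
This graph is reduced and has one block. All $d_\tau$ are at most two, so it has no wide fork and no overloaded vertex. Every cell lies in a layer $\{0,1,2,3\}\times\{i\}$. A red step produces a cell of size two or four, and the other steps preserve size. The clusters are the layers.

The red forks give the bisection $02|13$ in every layer, and the green edges carry it to $03|12$ and $01|23$. So all bisections are linear. The red sets $L_\tau$ and $S_\tau$ are empty. The blue set $L_\tau$ meets each layer in one vertex, and the blue set $S_\tau$ meets it in three. By Theorem~\ref{thm:catalogue} the graph is exceptional, and Theorem~\ref{thm:main}(2) applies. \qed

\subsection{Proof of Theorem~\ref{thm:block}}

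If $H$ is harmful, then \Cov{H} is NP-complete for simple inputs, and the reduction exists because \Cov{H'} is in NP. Suppose that $H$ is not harmful. We show that \Cov{H'} is then polynomial for simple inputs. This suffices, since \Cov{H} has both a simple yes-instance and a simple no-instance.

By the dynamic programming of Section~\ref{sec:disconnected}, it is enough to decide whether a connected simple graph $G$ covers a component $K$ of $H'$. This is easy if $K$ is elementary. Otherwise let $x$ be a branch vertex of $K$. It is also a branch vertex of the component $H_0$ of $H$ that contains $K$.

Recall that the colours of $K$ are blocks and types of $H$. Reject $G$ unless it is typed over $K$. At each vertex of $G$, add dangling darts of the types of $H_0$ that are missing from $K$. This gives a gadget $X$ over $H_0$. For any vertex $u$ of $G$, the covering projections $G\to K$ with $u\mapsto x$ are exactly the restrictions of the coverings of $X$ with $u\mapsto x$. Indeed, the dangling darts can be mapped independently of all others, and connectivity keeps the image of $G$ inside $K$.

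By Lemma~\ref{lem:garbage}, the graph $G$ therefore covers $K$ if and only if some covering projection $\widehat X\to H_0$ maps a vertex of $G$ to $x$. The graph $\widehat X$ has no semi-edges, $H_0$ is not harmful, and the algorithm of Section~\ref{sec:poly} allows the image of a branch vertex to be prescribed. We run it once for each vertex of $G$ that has the colour of $x$. \qed

\section{Concluding remarks}

An exceptional graph needs a block of size at least four, so the example with $k=1$ has the fewest possible vertices. It also needs a semi-edge, since otherwise $\Gamma$ and $\Gamma^+$ have the same polymorphisms. For connected targets without semi-edges, Theorem~\ref{thm:main} therefore gives the dichotomy of~\cite{KKK} with simple inputs replaced by inputs of logarithmic girth.

An uncoloured undirected connected regular graph of degree at least three has a single type. It has a wide fork or an overloaded vertex unless it is $F(0,c)$, $F(1,c)$ or a bundle of parallel edges. These three families are harmless. All other such graphs, including those treated in~\cite{KPT97,FK08,BFJK25}, give problems that are NP-complete for inputs of logarithmic girth.

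Two questions remain. First, our catalogue is explicit only when no cluster has size divisible by eight. Beyond that, the criterion can be tested in polynomial time but is stated in terms of polymorphisms, and we do not know a purely combinatorial description. Second, for regular targets there is a factor of two between the girth in Theorem~\ref{thm:girth} and the Moore bound. The constant enters only through Lemma~\ref{lem:lift}, so an efficient construction of smaller covers of given girth would improve it directly.

\end{document}
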